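# Exponential ergodicity and sharp relaxation times for jump processes with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy, Kulczycki and Schilling proved that a stable process on the circle, with extra jumps governed by a scalar memory built from a $C^3$ function, has a unique stationary law: the product of a uniform and a Gaussian distribution. We prove exponential convergence to this law in total variation from every starting point. We allow bounded measurable coefficients, vector-valued memory and general reversible driving processes. We also determine the $L^2$ relaxation time up to dimension-free factors, with the exact constant for weak memory. The self-repellent random walk on the $n$-cycle belongs to the same class, with no driving noise. We prove the conjectured bound $O(n^2)$ on its relaxation time.

## 1. Introduction

### The model

Let $m$ be a Borel probability measure on a Polish space $E$. The *driver* $X$ is a conservative càdlàg strong Markov process on $E$ with Borel transition function $p_t$, reversible with respect to $m$. Its generator in $L^2(m)$ is $L$ and its Dirichlet form is $\mathcal E$. We allow $L=0$.

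Let $b:E\times E\to\mathbb R^d$ be bounded and Borel, with $b(z,w)=-b(w,z)$. Put
$$B=\sup|b|,\qquad V(z)=\int b(z,w)\,m(dw),$$
so that $\int V\,dm=0$. The process $(Z,S)$ on $E\times\mathbb R^d$ evolves as follows. The memory satisfies $dS_t=V(Z_t)\,dt$. The position $Z$ moves like $X$, and also makes *memory jumps* into $dw$ at rate $(S_t\cdot b(Z_t,w))_+\,m(dw)$. The generator is
$$\mathcal Gf=Lf+V\cdot\nabla f+Jf,\qquad Jf(z,s)=\int (s\cdot b(z,w))_+\,[f(w,s)-f(z,s)]\,m(dw),\tag{1}$$
where $\nabla$ acts on $s$. We always assume that
$$\xi\cdot V\neq0\ \text{ in }L^2(m)\quad\text{for every }\xi\ne0.\tag{2}$$
Without (2), some $\xi\cdot S$ is conserved in equilibrium.

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. The measure $\mu=m\otimes\gamma$ is stationary (Lemma 5). Write $P_t$ for the transition semigroup and $L^2_0$ for the mean-zero functions in $L^2(\mu)$, and set
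$$\omega(t)=\|P_t\|_{L^2_0\to L^2_0},\qquad t_{\rm rel}=\inf\{t:\omega(t)\le e^{-1}\}.$$
By submultiplicativity, $\omega(t)\le e^{1-t/t_{\rm rel}}$.

### Previous results

Burdzy and White [4] introduced such models for finite $E$ and characterised when the stationary law is a product with a Gaussian factor.

Burdzy, Kulczycki and Schilling [3] took for $X$ the symmetric $\alpha$-stable process wrapped on the unit circle, with
$$dS_t=W(Z_t)\,dt\qquad\text{and memory jump rate}\qquad ((W(z)-W(w))s)_+\,dw.\tag{3}$$
For nonconstant mean-zero $W\in C^3$, their main theorem states that $(2\pi)^{-1}e^{-\pi s^2}dz\,ds$ is the unique stationary law. I know of no convergence rate for this process in the literature.

Rates are known for related models. Andrieu, Durmus, Nüsken and Roussel [1] treat piecewise deterministic samplers. Benaïm and Gauthier [2] and Lörler [9] treat self-repelling diffusions. These results concern different dynamics, and they require the coordinates of $V$ to be eigenfunctions of the noise operator.

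Within the class (1), the strongest quantitative results I know are those of Eberle and Lörler [7] on the self-repellent walk of Tóth and Vető [11]. On a finite connected graph, this walk jumps from $x$ to a neighbour $y$ at rate
$$\kappa+(s_x-s_y)_+,\tag{4}$$
where $s$ is its local time profile modulo constants. On the $n$-cycle they prove:

- $t_{\rm rel}\ge cn^{3/2}$ for every $\kappa\ge0$;
- $t_{\rm rel}=O(\kappa n^3+n^2/\kappa)$ for $\kappa>0$, which is at best $O(n^{5/2})$;
- $t_{\rm rel}=O(n^2)$ for a modified process whose position is resampled uniformly at rate $1/n$.

They record the conjecture, from the physics literature, that $t_{\rm rel}=O(n^2)$ for the unmodified walk $\kappa=0$. Their upper bounds are infinite in that case.

### New results

**Theorem 1.** *Suppose that $L$ has a spectral gap $\lambda>0$. Put*
$$\beta=B/\lambda,\qquad \sigma^2=\min_{|\xi|=1}\big\langle \xi\cdot V,\,(-L)^{-1}\xi\cdot V\big\rangle_{L^2(m)}.$$
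*Then, with an absolute constant $C$,*
$$\frac1{5(1+\beta)^2\sigma^2}\le t_{\rm rel}\le\frac{74(1+\beta)^2}{\sigma^2},\qquad\qquad \sup_{t\ge0}\big|\omega(t)-e^{-\sigma^2t}\big|\le C\beta .$$

Let $\Delta_t(z,s)=\sup_A|P_t((z,s),A)-\mu(A)|$.

**Theorem 2.** *Suppose that $t_{\rm rel}<\infty$, and let $t_0>0$.*

*(a) If $p_{t_0}(z,\cdot)\ll m$ for all $z$, then $\Delta_t(z,s)\to0$ for all $(z,s)$. In particular, $\mu$ is the unique stationary law.*

*(b) If $p_{t_0}(z,\cdot)\le Mm$ for all $z$ and some constant $M$, then there are $C,c>0$ such that $\Delta_t(z,s)\le Ce^{|s|^2-ct}$ for all $z,s,t$.*

These theorems contain the main theorem of [3].

**Corollary 3.** *In the model (3), let $0<\alpha\le2$. Let $W$ be any bounded Borel function with mean zero that is not a.e. zero. Then $(2\pi)^{-1}e^{-\pi s^2}dz\,ds$ is the unique stationary law. From every starting point $(z,s)$, the total variation distance to it is at most $Ce^{2\pi s^2-ct}$. The estimates of Theorem 1 hold with*
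$$\sigma^2=2\pi\sum_{k\ne0}\frac{|\widehat W(k)|^2}{|k|^\alpha},\qquad \beta=\sqrt{2\pi}\,(\sup W-\inf W).$$

*Proof.* Let $m=dz/2\pi$ and $\widehat W(k)=\int Wz^{-k}dm$. The process $(Z,\sqrt{2\pi}S)$ has the form (1) with $b(z,w)=\sqrt{2\pi}(W(z)-W(w))$. Since $Lz^k=-|k|^\alpha z^k$, we have $\lambda=1$ and $p_1(z,\cdot)\le\big(\sum_ke^{-|k|^\alpha}\big)m$. ∎

**Theorem 4.** *Consider the walk (4) together with its local time profile. There is an absolute constant $C$ with the following properties.*

*(a) On a connected graph with $n\geq2$ vertices and maximal effective resistance $R$, for $\kappa>0$,*
$$t_{\rm rel}\le Cn\,(1+\kappa+R/\kappa).$$

*(b) On the $n$-cycle, for every $\kappa\ge0$,*
$$t_{\rm rel}\le C\Big(\frac{n^2}{1+\kappa}+(1+\kappa)n\Big).$$

The case $\kappa=0$ of (b) is the conjectured $O(n^2)$ bound. For $\kappa=\sqrt n$, part (b) and the lower bound of [7] give the exact order $n^{3/2}$. Part (a) gives the exact order $n$ on tori of dimension at least three, for fixed $\kappa>0$ (see §6). Theorem 2(b) applies in all these cases.

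I do not determine the exact order on the cycle for $\kappa=0$, which lies between $n^{3/2}$ and $n^2$. The constants in Theorem 2 are not explicit.

**Sources of ideas.** The functional in §3 is a variant of that of Dolbeault, Mouhot and Schmeiser [6], with $V$ replaced by the corrector of homogenisation theory. That an $L^2$ gap gives almost-everywhere geometric ergodicity for irreducible chains is known [10]; §5 includes a direct proof of what we need. Using transport to compensate for degenerate dissipation, as in Lemma 9, is in the spirit of geometric control [5].

## 2. The semigroup

Unmarked norms and inner products are those of $L^2(\mu)$. Let $\rho$ be the density of $\gamma$, let $A_t=\int_0^tV(X_r)\,dr$, and let $\Theta f(z,s)=f(z,-s)$. Define
$$Kf(z,s)=\int(s\cdot b(z,w))_+f(w,s)\,m(dw),\qquad q=K1,$$
$$\hat P_tf(z,s)=\mathbb E_zf(X_t,s+A_t),\qquad Q_tf(z,s)=\mathbb E_z\big[e^{-\int_0^tq(X_r,s+A_r)dr}f(X_t,s+A_t)\big].$$
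The process is constructed by running the free motion $\hat P$ until it is killed at rate $q$, and then restarting it according to $K/q$. Since $|S_t-S_0|\le Bt$ and $q\le B|s|$, it does not explode. Hence
$$P_t=\sum_{k\ge0}\int_{r_0+\dots+r_k=t}Q_{r_0}KQ_{r_1}\cdots KQ_{r_k}\,dr_0\cdots dr_{k-1}.\tag{5}$$
The free semigroup $\hat P_t$ preserves $m\otimes ds$ and commutes with translations in $s$.

**Lemma 5.** *The measure $\mu$ is stationary, and $P_t^*=\Theta P_t\Theta$ in $L^2(\mu)$.*

*Proof.* We claim that
$$\langle g,Tf\rangle=\langle\Theta f,T\Theta g\rangle\qquad(f,g\ge0)$$
for $T=K$ and $T=Q_t$. For $K$ this is the antisymmetry of $b$. For $Q_t$, the identity $q-\Theta q=s\cdot V$ gives
$$\rho(s)\,e^{-\int_0^tq(X_r,s+A_r)dr}=\rho(s+A_t)\,e^{-\int_0^tq(X_r,-s-A_r)dr}.$$
Now substitute $s'=-s-A_t$ and reverse the stationary path $X$.

By (5), the claim also holds for $T=P_t$. Taking $g=1$ gives stationarity. ∎

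By right-continuity of paths, $P_t$ is a strongly continuous contraction semigroup on $L^2(\mu)$. From now on $\mathcal G$ denotes its generator, and $f_t=P_tf$. For functions of $(z,s)$, put
$$\mathcal E(f)=\int\mathcal E(f(\cdot,s))\,\gamma(ds),\qquad 
\mathcal J(f)=\frac14\int|s\cdot b(z,w)|\,[f(z,s)-f(w,s)]^2\,m(dz)m(dw)\gamma(ds).$$

**Lemma 6.** *The space $\mathcal C=C_c^\infty(\mathbb R^d;D(L))$ is a core for $\mathcal G$, and (1) holds on it. For $f\in D(\mathcal G)$,*
$$-\langle f,\mathcal Gf\rangle\ge\mathcal E(f)+\mathcal J(f),\qquad\int_0^\infty[\mathcal E(f_t)+\mathcal J(f_t)]\,dt\le\tfrac12\|f\|^2.\tag{6}$$

*Proof.* As in [3], we compare $\mathcal G$ with the generator $\hat{\mathcal G}$ of $\hat P_t$, here in $L^2(m\otimes ds)$. Call $f$ *localised* if it vanishes for large $|s|$. On a bounded range of $s$, the two $L^2$ norms are equivalent and $J=K-q$ is bounded. Supports spread at speed at most $B$, and (5) gives Duhamel's formula
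$$P_t=\hat P_t+\int_0^t\hat P_rJP_{t-r}\,dr.$$
Thus a localised $f$ lies in $D(\mathcal G)$ if and only if it lies in $D(\hat{\mathcal G})$, and then $\mathcal Gf=\hat{\mathcal G}f+Jf$.

By strong continuity of $p_t$, we have $A_t/t\to V(X_0)$ boundedly in $\mathbb P_m$-probability. Taylor's formula in $s$ therefore gives
$$(\hat P_tf-p_tf)/t\to V\cdot\nabla f\quad\text{in }L^2,\qquad f\in C_c^\infty(\mathbb R^d;L^2(m)).$$
So such an $f$ belongs to $D(\hat{\mathcal G})$ exactly when it belongs to $L^2(ds;D(L))$. In particular, (1) holds on $\mathcal C$.

The localised elements of $D(\mathcal G)$ form a dense $P_t$-invariant subspace, hence a core [8, Proposition 1.3.3]. Mollify such an element in $s$. Mollification commutes with $\hat{\mathcal G}$, so the mollified functions converge in the graph norm of $\mathcal G$. All their $s$-derivatives lie in $D(\hat{\mathcal G})$, hence in $L^2(ds;D(L))$. They therefore belong to $\mathcal C$, and $\mathcal C$ is a core.

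For $f\in\mathcal C$, Gaussian integration by parts and the antisymmetry of $b$ give
$$\langle f,V\cdot\nabla f\rangle=\tfrac12\int(s\cdot V)f^2d\mu,\qquad\langle f,Jf\rangle=-\tfrac12\int(s\cdot V)f^2d\mu-\mathcal J(f).$$
So the first part of (6) holds with equality on $\mathcal C$. It extends to $D(\mathcal G)$ by lower semicontinuity. Integrating $\frac d{dt}\|f_t\|^2$ gives the second part. ∎

## 3. A corrector estimate

Write $\Pi f=\int f(z,\cdot)\,m(dz)$, $f^\perp=f-\Pi f$ and $\|f\|_+^2=\|f\|^2+\|\nabla f\|^2$. In $L^2(\gamma)$, the adjoint of $\partial_v$ is $\partial_v^*=-\partial_v+s\cdot v$. The operator $\mathcal N=\nabla^*\nabla$ equals $k$ on the $k$-th Hermite chaos. We use the standard facts
$$\|\nabla g\|^2+\|\nabla^2g\|^2=\|\mathcal Ng\|^2,\qquad\|(s\cdot v)\phi\|\le2|v|\,\|\phi\|_+,\tag{7}$$
with the Hilbert–Schmidt norm on Hessians. Both follow from $[\partial_v,\partial_w^*]=v\cdot w$.

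Let $\psi\in D(L)$ and $\phi\in H^1(\gamma)$. Approximating $\phi$ by test functions and using (7) shows that $h=\psi(z)\phi(s)$ lies in $D(\mathcal G)$ and satisfies (1). By Lemma 5, it also lies in $D(\mathcal G^*)$, with
$$\mathcal G^*h=Lh-V\cdot\nabla h+J^-h.\tag{8}$$
Here $J^-$ is $J$ with $(s\cdot b)_-$ in place of $(s\cdot b)_+$.

Fix $\Psi\in D(L)^d$ with $\int\Psi\,dm=0$ and $\int\Psi V^{\mathsf T}dm=I$. Put $a=\max_{|\xi|=1}\|\xi\cdot\Psi\|$. For $f\in L_0^2$ define
$$g=\mathcal N^{-1}\Pi f,\qquad Hf=\Psi\cdot\nabla g.$$
Then $Hf\in D(\mathcal G^*)$ and $\Pi Hf=0$. By (7),
$$\|Hf\|_+\le a\|\Pi f\|,\qquad|\langle Hf,f\rangle|\le a\|\Pi f\|\|f^\perp\|\le\tfrac a2\|f\|^2.\tag{9}$$

**Lemma 7.** *Suppose that $|\langle\mathcal G^*Hf,f^\perp\rangle|\le\Gamma(f)\|\Pi f\|$ for all $f\in D(\mathcal G)\cap L_0^2$. Then for such $f$,*
$$\frac d{dt}\langle Hf_t,f_t\rangle\ge\|\Pi f_t\|^2-\Gamma(f_t)\|\Pi f_t\|-a\|\Pi(Vf_t)\|\,\|f_t^\perp\|.\tag{10}$$
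*Moreover, with the supremum taken over such $f$ of norm one,*
$$t_{\rm rel}\le e^2\sup_f\Big\{2a+\int_0^\infty\Big[\Gamma(f_t)^2+2a\|\Pi(Vf_t)\|\|f_t^\perp\|+\|f_t^\perp\|^2\Big]dt\Big\}.\tag{11}$$

*Proof.* It suffices to prove (10) at $t=0$, where the derivative is $\langle\mathcal G^*Hf,f\rangle+\langle H\mathcal Gf,f\rangle$. For $\phi\in H^1(\gamma)$,
$$\langle\mathcal G^*Hf,\phi\rangle=\langle Hf,V\cdot\nabla\phi\rangle=\langle\nabla g,\nabla\phi\rangle=\langle\Pi f,\phi\rangle.$$
Thus $\Pi\mathcal G^*Hf=\Pi f$, which accounts for the first two terms of (10).

Next let $k=\mathcal N^{-1}\Pi\mathcal Gf$. By (8),
$$\|\nabla k\|^2=\langle k,\mathcal Gf\rangle=-\langle\nabla k,\Pi(Vf)\rangle.$$
Hence
$$|\langle H\mathcal Gf,f\rangle|=|\langle\Psi\cdot\nabla k,f^\perp\rangle|\le a\|\Pi(Vf)\|\|f^\perp\|.$$
This proves (10).

Integrate (10), using (9) and $\Gamma\|\Pi f\|\le\frac12\Gamma^2+\frac12\|\Pi f\|^2$. This shows that the expression in braces bounds $\int_0^\infty\|f_t\|^2dt$. Since $\|f_t\|$ is nonincreasing, that integral is at least $T\|f_T\|^2$ for every $T$. This gives (11). ∎

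## 4. Proof of Theorem 1

Let $\chi=(-L)^{-1}V$, taken with mean zero, and let $\Sigma=\int\chi V^{\mathsf T}dm$. The matrix $\Sigma$ is symmetric, and its least eigenvalue is $\sigma^2$, which is positive by (2). Take $\Psi=\Sigma^{-1}\chi$. Then $\mathcal E(\xi\cdot\Psi)=\xi\cdot\Sigma^{-1}\xi\le|\xi|^2/\sigma^2$. The spectral gap gives
$$\|f^\perp\|^2\le\frac{\mathcal E(f)}\lambda,\qquad\sigma^2\le\frac{B^2}\lambda=\beta^2\lambda,\qquad a\le\frac1{\sigma\sqrt\lambda}\le\frac\beta{\sigma^2}.\tag{12}$$

**Upper bounds.** Let $h=Hf$. We estimate the three terms of (8):
$$|\langle Lh,f^\perp\rangle|\le\sigma^{-1}\|\Pi f\|\,\mathcal E(f)^{1/2},\qquad\|V\cdot\nabla h\|\le B\|h\|_+,$$
$$\|J^-h\|^2\le4B^2\iint\|h(w,\cdot)-h(z,\cdot)\|_+^2\,m(dz)m(dw)=8B^2\|h\|_+^2.$$
The last line uses Jensen's inequality and (7). By (9) and (12), we may take
$$\Gamma(f)=(1+4\beta)\,\sigma^{-1}\mathcal E(f)^{1/2}.$$
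Also $\Pi(Vf)=\Pi(Vf^\perp)$. So both $a\|\Pi(Vf)\|\|f^\perp\|$ and $\|f^\perp\|^2$ are at most $\beta^2\sigma^{-2}\mathcal E(f)$. Now (6) and (11) give
$$t_{\rm rel}\le\frac{e^2}{\sigma^2}\Big(2\beta+\tfrac12(1+4\beta)^2+\tfrac32\beta^2\Big)\le\frac{74(1+\beta)^2}{\sigma^2}.$$

The estimate on $\omega$ is trivial for $\beta>1/100$, so suppose for the moment that $\beta\le1/100$. Put
$$\Phi=\|f_t\|^2-4\sigma^2\langle Hf_t,f_t\rangle,\qquad x=\sigma\|\Pi f_t\|,\qquad y=\mathcal E(f_t)^{1/2}.$$
Then $|\Phi-\|f_t\|^2|\le2\beta\|f_t\|^2$ and $\sigma^2\|f_t\|^2\le x^2+\beta^2y^2$. By (6), (10) and Young's inequality,
$$\begin{aligned}\Phi'&\le-(2-4\beta^2)y^2-4x^2+4(1+4\beta)xy\\
&\le-2\beta^2y^2-\Big(4-\frac{2(1+4\beta)^2}{1-3\beta^2}\Big)x^2\\
&\le-2(1-9\beta)(x^2+\beta^2y^2)\le-2(1-11\beta)\sigma^2\Phi.\end{aligned}$$
Hence $\omega(t)\le(1+3\beta)e^{-(1-11\beta)\sigma^2t}\le e^{-\sigma^2t}+C\beta$.

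**Lower bounds.** Let $\beta$ be arbitrary. Choose a unit vector $\xi$ with $\Sigma\xi=\sigma^2\xi$. Put $f=\xi\cdot s$ and $\psi=\xi\cdot\chi$. Then $\|f\|=1$ and $\|\psi\|\le\sigma/\sqrt\lambda\le\beta$. By (8) and the antisymmetry of $b$,
$$\mathcal G^*(f-\psi)=-J^-\psi,\qquad\Pi J^-\psi=\int\psi\,(s\cdot V)\,dm=\sigma^2f,\qquad\|J^-\psi\|\le\sqrt2B\|\psi\|.$$
Thus $u(t)=\langle f-\psi,f_t\rangle$ satisfies
$$u(0)=1,\qquad u(t)\le(1+\|\psi\|^2)^{1/2}\omega(t),\qquad u'=-\sigma^2\langle f,f_t\rangle-\langle J^-\psi,f_t^\perp\rangle.\tag{13}$$

Since $\int_0^\infty\|f_t^\perp\|^2dt\le1/(2\lambda)$, the last term of (13) has $L^2(dt)$ norm at most $\beta\sigma$. Likewise $\sigma^2\langle\psi,f_t\rangle$ has $L^2(dt)$ norm at most $\beta^2\sigma$. Hence $\|u'+\sigma^2u\|_{L^2(dt)}\le(\beta+\beta^2)\sigma$. Variation of constants and Cauchy–Schwarz give $|u(t)-e^{-\sigma^2t}|\le\beta+\beta^2$. It follows that $\omega(t)\ge e^{-\sigma^2t}-C\beta$.

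Equation (13) also gives $u(t)\ge1-\sigma^2t-\beta\sigma\sqrt t$. If $\sigma^2\le\lambda$, then $\|\psi\|\le1$, so $v=\sigma\sqrt{t_{\rm rel}}$ satisfies
$$v^2+\beta v\ge1-\sqrt2/e>5^{-1/2}.$$
This forces $v^2\ge1/(5(1+\beta)^2)$. If $\sigma^2>\lambda$, use instead $\|f_t\|\ge1-t\|\mathcal Gf\|\ge1-Bt$. It gives $t_{\rm rel}\ge(1-e^{-1})/(\beta\sigma^2)$, which is more than enough. ∎

## 5. Proof of Theorem 2

Write $u=(z,s)$ and $\bar\Delta_t=\int\Delta_t\,d\mu$. The function $\Delta_t(u)$ is nonincreasing in $t$. Constants in this section may depend on the model.

**Step 1: $\bar\Delta_t\to0$.** Let $G_t$ be the event that the values of $V$ at the departure points of the memory jumps in $[0,t]$ affinely span $\mathbb R^d$. We claim that
$$\mathbb P_u\big((Z_t,S_t)\in\cdot\,;\,G_t\big)\ll\mu.\tag{14}$$

On the event of exactly $k$ memory jumps, the trajectory is determined by driver paths $X^0,\dots,X^k$ and durations $r_0,\dots,r_{k-1}$. By construction, their joint law is absolutely continuous with respect to $\mathbb P_z\otimes\mathbb P_m^{\otimes k}\otimes dr$. We may therefore work under this reference measure.

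Fix $X^0,\dots,X^{k-1}$. The time of the last memory jump and the memory at that time are
$$(\tau,S_\tau)=\Big(\sum_{j<k}r_j,\ \ s+\sum_{j<k}\int_0^{r_j}V(X^j_v)\,dv\Big).$$
This is a Lipschitz function of $r$. For a.e. $r$, its derivative has columns $(1,V(X^j_{r_j}))$, and on $G_t$ these have rank $d+1$. By the coarea formula, the image of Lebesgue measure restricted to $G_t$ is absolutely continuous on $\mathbb R^{1+d}$. The remaining path $X^k$ is independent and starts from $m$, and the free motion preserves $m\otimes ds$. This proves (14).

Next we show that $\mathbb P_\mu(G_t)\to1$. The image under $V$ of $m$ restricted to $\{V\ne0\}$ is centred. By (2), it is therefore not carried by an affine hyperplane. So there are sets $E_0,\dots,E_d\subset\{V\ne0\}$ of positive measure such that $V(z_0),\dots,V(z_d)$ are affinely independent whenever $z_i\in E_i$.

Since $\omega(t)\to0$, the stationary process is ergodic. Since $q\ge(s\cdot V)_+$, the ergodic theorem gives
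$$\int_0^\infty\mathbf 1_{E_i}(Z_r)\,q(Z_r,S_r)\,dr=\infty\quad\text{a.s.}$$
This integral is the total compensator of the number of memory jumps from $E_i$. Hence such a jump occurs almost surely for each $i$, and $\mathbb P_\mu(G_t)\to1$.

Finally, every absolutely continuous initial law converges to $\mu$ in total variation, because $\omega(t)\to0$ and $L^2(\mu)$ is dense in $L^1(\mu)$. By (14), $\lim_r\Delta_r(u)\le\mathbb P_u(G_t^c)$ for every $t$. Integrate in $u$ and let $t\to\infty$.

**Step 2: $\bar\Delta_t$ decays exponentially.** The kernel $N(u,\cdot)=(\mu-P_T(u,\cdot))_+$ has a jointly measurable density with respect to $\mu$. This density takes values in $[0,1]$ and has integral $\bar\Delta_T$ against $\mu\otimes\mu$. So $N$ has Hilbert–Schmidt norm at most $\bar\Delta_T^{1/2}$.

The total variation kernel
$$\Lambda=|P_T-\mu|=(P_T-\mu)+2N$$
therefore has norm at most $\omega(T)+2\bar\Delta_T^{1/2}$ on $L^2(\mu)$. Choose $T$ so that this is at most $1/2$. Since $P_{jT}-\mu=(P_T-\mu)^j$, we have $\Delta_{jT}\le\Lambda^j1$. Hence $\bar\Delta_{jT}\le2^{-j}$, and $\bar\Delta_t\le Ce^{-c_0t}$ for some $c_0>0$.

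**Step 3: uniformity in $s$.** Start two copies of the process from $(z,s)$ and $(z,s')$. Use the same driver, and match their memory jumps at the minimum of the two rates. Until the first unmatched jump, the positions agree and the memories differ by $s-s'$. Unmatched jumps occur at rate at most $B|s-s'|$. Translating $\gamma$ by $s-s'$ changes it by at most $|s-s'|$ in total variation. Therefore
$$|\Delta_t(z,s)-\Delta_t(z,s')|\le(1+Bt)|s-s'|.$$
Averaging over the ball of radius $\varepsilon\le1$ about $s$ gives
$$\Delta_t(z,s)\le(1+Bt)\varepsilon+C\varepsilon^{-d}e^{(|s|+1)^2/2}\int\Delta_t(z,s')\,\gamma(ds').$$
Put $D_t(z)=\sup_se^{-(|s|+1)^2/2}\Delta_t(z,s)$. Taking $\varepsilon=e^{-c_0t/(2d)}$ gives $\int D_t\,dm\le Ce^{-ct}$. By monotonicity, $D_t\to0$ $m$-a.e.

**Step 4: every starting point.** Decompose at the last memory jump before $t_0$ and use $mp_r=m$. This gives
$$\mathbb P_{z,s}(Z_{t_0}\in\cdot)\le p_{t_0}(z,\cdot)+Bt_0(|s|+Bt_0)\,m.$$
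By the Markov property,
$$\Delta_{t_0+t}(z,s)\le e^{(|s|+Bt_0+1)^2/2}\;\mathbb E_{z,s}D_t(Z_{t_0}).$$
Part (a) follows by dominated convergence, and part (b) from the bound on $\int D_t\,dm$. ∎

## 6. Proof of Theorem 4

### The walk as an instance of (1)

Let $E$ be the vertex set and let $m$ be uniform. Identify $\mathbb R^d$, where $d=n-1$, with the functions on $E$ modulo constants, equipped with the inner product
$$s\cdot s'=\sum_{\{x,y\}\text{ edge}}(s_x-s_y)(s'_x-s'_y).$$
Then $\gamma$ is the Gaussian free field. Define vectors $u_x$ by $s\cdot u_x=s_x-\frac1n\sum_ys_y$. We have $\sum_xu_x=0$, and $|u_x-u_y|^2$ is the effective resistance between $x$ and $y$. Hence $|u_x|^2\le R$.

Orient each edge as $e=(e^+,e^-)$ and identify it with the vector $u_{e^+}-u_{e^-}$. Then $s\cdot e=s_{e^+}-s_{e^-}$, and consequently
$$\sum_eee^{\mathsf T}=I,\qquad|e|\le1,\qquad\Big|\sum_ec_ee\Big|^2\le\sum_ec_e^2.\tag{15}$$

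Take $b(x,y)=n\mathbf 1_{\{x\sim y\}}(u_x-u_y)$ and $L\phi(x)=\kappa\sum_{y\sim x}(\phi(y)-\phi(x))$. Then $V(x)=\mathbf 1_x$, so (1) is the walk (4) with its local time profile.

Write $f_x=f(x,\cdot)$ and $\delta_ef=f_{e^+}-f_{e^-}$, and set $\mathcal D(f)=\frac1n\sum_e\|\delta_ef\|^2$. Then
$$\mathcal E=\kappa\mathcal D,\qquad\mathcal J(f)=\frac1{2n}\sum_e\int|s\cdot e|\,(\delta_ef)^2\,d\gamma.$$

**Lemma 8.** *For every $\kappa\ge0$, with the supremum as in (11),*
$$t_{\rm rel}\le Cn\Big(1+\sqrt R+(R+\kappa^2)\sup_f\int_0^\infty\mathcal D(f_t)\,dt\Big).$$

*Proof.* Take $\Psi(x)=nu_x$. Then $\int\Psi V^{\mathsf T}dm=\sum_eee^{\mathsf T}=I$ and $a\le n\sqrt R$. We have
$$f_x^\perp=\sum_{e'}(e'\cdot u_x)\,\delta_{e'}f,\qquad\Pi(Vf)=\frac1n\sum_ee\,\delta_ef.\tag{16}$$
By (15), $\|f^\perp\|^2\le nR\,\mathcal D(f)$ and $\|\Pi(Vf)\|^2\le\mathcal D(f)/n$. So the last two terms under the integral in (11) add up to at most $3nR\,\mathcal D(f_t)$.

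It remains to find $\Gamma$. Let $h=Hf$, so that $h_x=n\partial_{u_x}g$ and $\delta_eh=n\partial_eg$. Consider an edge $e=(x,y)$ and put $\eta=s\cdot e$. By (8), its contribution to $n\langle\mathcal G^*h,f^\perp\rangle$ is the $\gamma$-integral of
$$f_x^\perp\big[-\partial_eh_x-(\kappa+\eta_-)\delta_eh\big]+f_y^\perp\big[\partial_eh_y+(\kappa+\eta_+)\delta_eh\big].$$
Substituting $f_y^\perp=f_x^\perp-\delta_ef$ gives $\langle\mathcal G^*h,f^\perp\rangle=T_1-T_2-T_3$, where
$$T_1=\sum_e\langle f^\perp_{e^+},\partial_e^*\partial_eg\rangle,\qquad T_2=\sum_e\langle\delta_ef,\partial_e\partial_{u_{e^-}}g\rangle,$$
$$T_3=\sum_e\big\langle(\kappa+(s\cdot e)_+)\,\delta_ef,\ \partial_eg\big\rangle.$$

By (7) and (15), $\sum_e\|\partial_eg\|_+^2=\|\Pi f\|^2$ and $\int|s\cdot e|(\partial_eg)^2d\gamma\le2\|\partial_eg\|_+^2$. Cauchy–Schwarz now gives
$$|T_2|\le\sqrt{nR\,\mathcal D(f)}\,\|\Pi f\|,\qquad|T_3|\le\Big(\kappa\sqrt{n\mathcal D(f)}+2\sqrt{n\mathcal J(f)}\Big)\|\Pi f\|.$$

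For $T_1$, use (16) to write
$$T_1=\sum_{e'}\langle\delta_{e'}f,\nabla^*M_{e'}\nabla g\rangle,\qquad M_{e'}=\sum_e(e'\cdot u_{e^+})\,ee^{\mathsf T}.$$
By (15),
$$\sum_{e'}|M_{e'}\xi|^2\le\sum_{e,e'}(e'\cdot u_{e^+})^2(e\cdot\xi)^2\le R|\xi|^2.$$
Identify the $k$-th Hermite chaos with the symmetric $k$-tensors. The operator $\nabla^*M\nabla$ preserves this chaos and acts on it as $\sum_{i=1}^kM^{(i)}$, where $M^{(i)}$ is $M$ applied to the $i$-th factor. For $g_k$ in this chaos, Minkowski's inequality gives
$$\Big(\sum_{e'}\|\nabla^*M_{e'}\nabla g_k\|^2\Big)^{1/2}\le k\sqrt R\,\|g_k\|.$$
By orthogonality of the chaoses, $\sum_{e'}\|\nabla^*M_{e'}\nabla g\|^2\le R\|\mathcal Ng\|^2$. Hence $|T_1|\le\sqrt{nR\,\mathcal D(f)}\,\|\Pi f\|$.

We may thus take $\Gamma=(2\sqrt R+\kappa)\sqrt{n\mathcal D}+2\sqrt{n\mathcal J}$. The lemma follows from (11) and (6). ∎

For $\kappa>0$ and $\|f\|=1$, (6) gives $\int_0^\infty\mathcal D(f_t)\,dt\le1/(2\kappa)$. Since $\sqrt R\le\kappa+R/\kappa$, this proves (a). On the cycle $R\le n$, so (b) follows for $\kappa\ge1$.

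### Removing the driving noise

For $\kappa=0$, the dissipation across an edge $e$ vanishes where $s\cdot e=0$. The next lemma recovers it from the transport. Together with Lemma 8, it proves (b) for $\kappa\le1$.

**Lemma 9.** *On the $n$-cycle, for $0\le\kappa\le1$ and $f\in D(\mathcal G)$,*
$$\int_0^\infty\mathcal D(f_t)\,dt\le C\|f\|^2,$$
*with an absolute constant $C$.*

*Proof.* Put $F_x(t,s)=f_t(x,s)$ and
$$r_x=\sum_{y\sim x}\big(\kappa+(s_x-s_y)_+\big)(F_y-F_x),\qquad j_x=\sum_{y\sim x}\big(\kappa+|s_x-s_y|\big)(F_y-F_x)^2.$$
By Lemma 6,
$$(\partial_t-\partial_{\mathbf 1_x})F_x=r_x\tag{17}$$
in the sense of distributions, with $F_x,r_x\in L^2_{\rm loc}$. By (6),
$$\frac1n\sum_x\int_0^\infty\!\!\int j_x\,d\gamma\,dt\le2\|f\|^2.$$
Also $\mathcal D(f_t)\le4\|f\|^2$ for all $t$. It therefore suffices to prove, for each edge $\{x,y\}$ and $U=F_x-F_y$, that
$$\int_6^\infty\!\!\int U^2\,d\gamma\,dt\le C\int_0^\infty\!\!\int(j_x+j_y)\,d\gamma\,dt.\tag{18}$$

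Where $|s_x-s_y|\ge1$, we have $U^2\le j_x$. So consider a point $p=(t,s)$ with $t>6$ and $|s_x-s_y|<1$. Put $k_x=s\cdot\mathbf 1_x$ and $k_y=s\cdot\mathbf 1_y$. Choose signs $\epsilon_x,\epsilon_y\in\{\pm1\}$ with $\epsilon_xk_x\le0$ and $\epsilon_yk_y\le0$. Define the space-time parallelogram
$$p_{\theta\zeta}=p+2\epsilon_x\theta\,(-1,\mathbf 1_x)+4\epsilon_y\zeta\,(-1,\mathbf 1_y),\qquad0\le\theta,\zeta\le1.$$
It has three properties.

1. At each of the corners $p_{10},p_{01},p_{11}$, the difference $s_x-s_y$ has changed by at least $2$. Hence $U^2\le j_x$ at these corners.

2. Regard $\rho$ as a function on space-time. By the choice of signs, and since $|\mathbf 1_x|^2=|\mathbf 1_y|^2=2$,
$$\rho(p)\le Ce^{-\theta|k_x|-\zeta|k_y|}\rho(p_{\theta\zeta}).$$

3. The vertex $x$ has only one other neighbour $x'$, and $|s_x-s_{x'}|\le1+|k_x|$ at $p$. Edge differences change by at most $6$ on the parallelogram. By Cauchy–Schwarz, $r_x^2\le C(1+|k_x|)\,j_x$ there. In the same way, $r_y^2\le C(1+|k_y|)\,j_y$.

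Consider the alternating sum $U(p_{00})-U(p_{10})-U(p_{01})+U(p_{11})$. To evaluate its $F_x$ part, integrate (17) along the two $\theta$-sides. To evaluate its $F_y$ part, integrate the equation for $F_y$ along the two $\zeta$-sides. For each choice of signs, this is valid for a.e. $p$, by mollification. We obtain
$$\begin{aligned}|U(p)|\le{}&|U(p_{10})|+|U(p_{01})|+|U(p_{11})|\\&+2\sum_{\zeta=0,1}\int_0^1|r_x(p_{\theta\zeta})|\,d\theta+4\sum_{\theta=0,1}\int_0^1|r_y(p_{\theta\zeta})|\,d\zeta.\end{aligned}\tag{19}$$

Square (19) and multiply by $\rho(p)$. By properties 1 and 2, each corner term is at most $C\rho j_x$ evaluated at that corner. By properties 2 and 3 and Cauchy–Schwarz,
$$\begin{aligned}\rho(p)\Big(\int_0^1|r_x(p_{\theta\zeta})|\,d\theta\Big)^2&\le C(1+|k_x|)\int_0^1e^{-\theta|k_x|}d\theta\int_0^1(\rho j_x)(p_{\theta\zeta})\,d\theta\\&\le C\int_0^1(\rho j_x)(p_{\theta\zeta})\,d\theta.\end{aligned}$$
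Thus the gain in Gaussian weight cancels the unbounded jump rate. The terms with $r_y$ are bounded in the same way.

Finally, integrate over $p$, separately on the four regions where the signs are constant. On each region, $p\mapsto p_{\theta\zeta}$ is a translation into $\{t>0\}$ and so preserves Lebesgue measure. This gives (18), and completes the proof of Lemma 9 and of Theorem 4. ∎

### Sharpness of Theorem 4(a)

Suppose that all degrees are at most $D$ and that $n\ge8$. Fix an edge $e$ and let $f=\operatorname{sign}(s\cdot e)$. This function does not change until the walk visits an endpoint of $e$. In equilibrium, the expected number of such visits by time $t$ is at most $2(1+D(1+\kappa)t)/n$. Hence
$$\omega(t)\ge\langle f,P_tf\rangle\ge1-\frac{4(1+D(1+\kappa)t)}n,$$
so $t_{\rm rel}\ge cn/(D(1+\kappa))$.

For fixed $\kappa>0$, it follows that $t_{\rm rel}$ is of exact order $n$ on every family of graphs with bounded degree and bounded effective resistance. Examples are discrete tori of fixed dimension at least three, and bounded-degree expanders.

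## References

[1] C. Andrieu, A. Durmus, N. Nüsken, J. Roussel, Hypocoercivity of piecewise deterministic Markov process-Monte Carlo, *Ann. Appl. Probab.* 31 (2021); arXiv:1808.08592.

[2] M. Benaïm, C.-E. Gauthier, Self-repelling diffusions on a Riemannian manifold, *Probab. Theory Related Fields* 169 (2017); arXiv:1505.05664.

[3] K. Burdzy, T. Kulczycki, R. L. Schilling, Stationary distributions for jump processes with memory, arXiv:1010.1572.

[4] K. Burdzy, D. White, Markov processes with product-form stationary distribution, *Electron. Commun. Probab.* 13 (2008), 614–627.

[5] H. Dietert, F. Hérau, H. Hutridurga, C. Mouhot, Quantitative geometric control in linear kinetic theory, preprint (2022).

[6] J. Dolbeault, C. Mouhot, C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, *Trans. Amer. Math. Soc.* 367 (2015); arXiv:1005.1495.

[7] A. Eberle, F. Lörler, Convergence rates of self-repellent random walks, their local time and Event Chain Monte Carlo, arXiv:2511.23453.

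[8] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[9] F. Lörler, Convergence rates of self-repelling diffusions on Riemannian manifolds, arXiv:2511.23333.

[10] G. O. Roberts, R. L. Tweedie, Geometric $L^2$ and $L^1$ convergence are equivalent for reversible Markov chains, *J. Appl. Probab.* 38A (2001).

[11] B. Tóth, B. Vető, Continuous time 'true' self-avoiding random walk on $\mathbb Z$, arXiv:0909.3863.
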